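\documentclass[aps,reprint,twoside,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Preparing projected entangled pair states without a gap assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum algorithms for preparing injective PEPS rely on spectral gaps. So far
these could be guaranteed only for nearly isometric tensors, with a tolerance
that vanishes as the degree of the graph grows. We show that a condition number
$\kappa<\sqrt2$ suffices on every graph and at every bond dimension. All such
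PEPS have gapped parent Hamiltonians and can be prepared in polynomial time, and
in polylogarithmic depth on lattices. For $\kappa>\sqrt5$, preparation is
NP-hard already on cubic graphs.
\end{abstract}

\maketitle

Projected entangled pair states (PEPS) \cite{VC04} describe a many-body wave
function by one small tensor per site. When the tensors are injective, the state
is the only ground state of a local parent Hamiltonian \cite{PVCW08}. A short
description does not come with a short circuit, however. Creating arbitrary PEPS
is as powerful as postselection \cite{SWVC07}, and this persists for injective
tensors whose condition number $\kappa$ is a large enough constant \cite{HWM25}.

Schwarz, Temme and Verstraete \cite{STV12} gave a preparation algorithm for
injective PEPS on a graph $(V,E)$ of bounded degree. It takes time
$\tilde O(|V|^2|E|^2\kappa^2/(\varepsilon\Delta))$, where $\varepsilon$ is the
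failure probability and $\Delta$ is the smallest gap in a sequence of
intermediate parent Hamiltonians. Later work lowered the cost by amplifying the
gap \cite{SB13,CXS14}, and Ge, Moln\'ar and Cirac reached polylogarithmic depth
on lattices \cite{GMC16}. In all of these results the gap is a hypothesis about
a many-body system, which the user must establish by other means.

Guarantees in terms of $\kappa$ alone have been confined to nearly isometric
tensors. On the square lattice, Schuch, P\'erez-Garc\'ia and Cirac proved a gap
for $1/\kappa\gtrsim0.967$, that is, $\kappa\lesssim1.034$ \cite{SPC11}. This
bound also underlies the easy regime of Ref.~\cite{HWM25}. For general graphs of
maximum degree $k$, the best result we know of is the recent dissipative
protocol of Baruah, Styliaris, Cirac and Trivedi \cite{BSCT26}. It converges in
logarithmic time, but its guarantee requires $\kappa\le1+O(1/k)$.

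Here we show that the tolerance need not shrink with the degree. The gap
hypothesis holds automatically whenever $\kappa^2<2+1/(k-1)$. This means
$\kappa<1.527$ on the square lattice, and it includes $\kappa\le\sqrt2$ on every
graph. We also show that no efficient algorithm reaches beyond $\kappa^2=5$
unless $\mathrm{NP}\subseteq\mathrm{BQP}$. For every $k\ge3$, the threshold for
efficient preparation is thus located within a factor $1.6$ in $\kappa$.

The earlier proofs estimate overlapping terms one pair at a time and then add up
the errors, which costs a factor of $k$. We treat all terms that meet at a vertex
together. If the tensor at that vertex is removed, these terms commute exactly,
whatever the neighboring tensors are. Restoring it is a single bounded change of
inner product, so it reduces their gap by a factor of at most $\kappa^2$, however
many terms there are. This step is modeled on the perturbation argument of Holley
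and Stroock \cite{HS87}. We then pass from vertices to the whole graph with
Knabe's method \cite{Knabe88}, in the star form of Mittal and Hunter-Jones
\cite{MHJ23}. That form was used for other spin models in Ref.~\cite{HJL25}, and
related decompositions appear in recent work on classical Markov chains
\cite{CL26}. The new ingredient is the bound on the gap of a PEPS star. The
algorithm that exploits it is assembled from known primitives.

{\it Definitions and Results.}---Let $G=(V,E)$ be a simple graph without isolated
vertices. Write $k_v$ for the degree of $v$ and $k\ge2$ for an upper bound on all
degrees. Each edge $e$ carries a unit vector
$\ket{\phi_e}\in\mathbb C^D\otimes\mathbb C^D$, with one spin at each endpoint.
The $k_v$ spins at $v$ form a \emph{site}, and an injective map $A_v$ sends this
site to $\mathbb C^d$. The PEPS is the unit vector
\begin{equation}
\ket\psi\propto\bigotimes_{v\in V}A_v\,\ket\Phi,\qquad
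\ket\Phi=\bigotimes_{e\in E}\ket{\phi_e}.
\end{equation}
Let $\kappa_v$ be the ratio of the largest to the smallest singular value of
$A_v$, and let $\kappa=\max_v\kappa_v$. By polar decomposition, $A_v$ is a
positive operator followed by an isometry. We postpone the isometries to the end
of the algorithm and rescale, so that $\kappa_v^{-1}\id\le A_v\le\id$ from now
on.

The usual definition takes $\ket{\phi_e}$ maximally entangled, but we allow any
bond state. Invertible operators on single spins can therefore be moved from
$A_v$ into the bonds, separately at each vertex, if this lowers $\kappa_v$.
Parallel edges can be merged into one bond without changing $\kappa_v$.

For $e=uv$, let $\cW_e$ be the space of all vectors in which the two spins of $e$
are in the state $\ket{\phi_e}$. Let $h_e$ be the orthogonal projector onto
$(A_uA_v\cW_e)^\perp$. It acts only on the sites $u$ and $v$. The parent
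Hamiltonian \cite{PVCW08} is $H=\sum_eh_e$. Since
$\ker h_e=(\bigotimes_wA_w)\cW_e$ and the spaces $\cW_e$ intersect in
$\mathbb C\ket\Phi$, the kernel of $H$ is spanned by $\ket\psi$. By the
\emph{gap} of a sum of projectors we mean its smallest nonzero eigenvalue.

For $\bs\in[0,1]^V$, we define $\ket{\psi(\bs)}$, $h_e(\bs)$ and $H(\bs)$ by
replacing each $A_v$ with $A_v^{s_v}$. The intermediate states of
Ref.~\cite{STV12} are those in which $s_v=1$ on an initial segment of a vertex
order and $s_v=0$ elsewhere. We call these $|V|+1$ points the \emph{sequential
schedule}.

A \emph{gate} is a unitary on at most two adjacent sites and a constant number of
ancilla qubits. Each gate can be compiled into $\mathrm{poly}(d)$ two-qubit
gates, which is polynomial in the size of the input tensors. A circuit
\emph{prepares $\ket\psi$ to error $\varepsilon$} if its output is within
distance $\varepsilon$ of $\ket\psi\ket0$, up to a phase. The notation $\tilde O$
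hides powers of $\log(|E|\kappa/(\varepsilon\Delta))$, where $\Delta$ is the gap
bound in use. All our circuits can be computed classically in time polynomial in
$d$ and their size.

\begin{theorem}\label{thm:main}
Define
\begin{equation}\label{eq:Delta0}
\gamma_v=\frac{k_v}{1+(k_v-1)\kappa_v^2},\quad
\Delta_0=\min_{uv\in E}(\gamma_u+\gamma_v-1),
\end{equation}
and suppose that $\Delta_0>0$. Then the following hold.

(a) For every $\bs\in[0,1]^V$ and every nonempty $F\subseteq E$, the gap of
$\sum_{e\in F}h_e(\bs)$ is at least $\Delta_0$.

(b) The PEPS can be prepared to error $\varepsilon$ with
$\tilde O(k|E|^{3/2}/\Delta_0)$ gates, in depth
$\tilde O(k^2|E|^{1/2}/\Delta_0)$.

(c) If balls of radius $r\ge1$ in $G$ have at most $Cr^\nu$ vertices, and
$C,\nu,\kappa,\Delta_0$ are fixed, then $\tilde O(|V|)$ gates and depth
$\mathrm{polylog}(|V|/\varepsilon)$ suffice.
\end{theorem}

The hypothesis can be checked from the singular values of the tensors. Because
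$1/\gamma_v=\kappa_v^2-(\kappa_v^2-1)/k_v$ is nondecreasing in both $k_v$ and
$\kappa_v$,
\begin{equation}\label{eq:uniform}
\Delta_0\ \ge\ \frac{2k}{1+(k-1)\kappa^2}-1\ \ge\ \frac2{\kappa^2}-1 .
\end{equation}
The middle expression is positive exactly when $\kappa^2<2+1/(k-1)$. The last one
involves neither the graph nor the bond dimension.

Outside this range, the same algorithm still improves the run-time of
Ref.~\cite{STV12} under the hypothesis made there.

\begin{theorem}\label{thm:cond}
Let $\kappa$ be arbitrary, and let $\Delta$ be a lower bound on the gap of
$H(\bs)$ along a sequential schedule. Then the PEPS can be prepared to error
$\varepsilon$ with $\tilde O(k|V||E|\sqrt{\kappa/\Delta})$ gates.
\end{theorem}

Some such hypothesis is already needed at a small constant value of $\kappa$.

\begin{theorem}\label{thm:hard}
Fix $\kappa_*>\sqrt5$. Suppose that a quantum algorithm prepares every PEPS with
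$\kappa\le\kappa_*$ and maximally entangled bonds of dimension $D=2$ on cubic
graphs, to trace distance $\varepsilon$, in time
$\mathrm{poly}(|V|,1/\varepsilon)$. Then $\mathrm{NP}\subseteq\mathrm{BQP}$.
\end{theorem}

On cubic graphs, preparation is therefore efficient for $\kappa^2<5/2$ and hard
for $\kappa^2>5$.

\begin{figure}[t]
\raggedright
\noindent\textbf{Input:} The graph, bond states and maps $A_v$. A schedule
$\bs_0,\dots,\bs_m$ from $(0,\dots,0)$ to $(1,\dots,1)$. Lower bounds $\Delta$ on
the gaps and $p$ on the transition probabilities. An accuracy $\varepsilon$.\\
\noindent\textbf{Output:} The PEPS, to error $\varepsilon$.
\begin{enumerate}
\item Prepare $\ket{\phi_e}$ on every edge.
\item For $t=0,\dots,m-1$:
  \begin{enumerate}
  \item Compute the terms of $H_t$ and $H_{t+1}$.
  \item Apply alternating phase rotations about $\ket{\psi_{t+1}}$ and
  $\ket{\psi_t}$, with the angles of fixed-point amplitude amplification.
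  Implement each rotation by Lemma~\ref{lem:rot}.
  \end{enumerate}
\item At each vertex, apply the isometry from the polar decomposition.
\end{enumerate}
\caption{The preparation algorithm.}
\label{fig:alg}
\end{figure}

{\it Algorithm.---}Figure~\ref{fig:alg} gives the procedure. As in
Refs.~\cite{STV12,WA08}, it moves through a sequence of unique ground states
$\ket{\psi_t}=\ket{\psi(\bs_t)}$ of Hamiltonians $H_t=H(\bs_t)$, starting from
$\ket{\psi_0}=\ket\Phi$. We use either a sequential schedule or the \emph{uniform
schedule} $\bs_t=(t/m,\dots,t/m)$, which turns on all tensors at once.

Each transition uses the following result of Yoder, Low and Chuang \cite{YLC14}.
For $p,\eta\in(0,1)$ there are $n=O(p^{-1/2}\log(2/\eta))$ explicit angles
$\varphi_j$ with this property. Whenever
$|\braket{\psi_{t+1}}{\psi_t}|^2\ge p$, alternating the rotations
$e^{i\varphi_j\ket{\psi_{t+1}}\bra{\psi_{t+1}}}$ and
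$e^{i\varphi_j\ket{\psi_t}\bra{\psi_t}}$ takes $\ket{\psi_t}$ to within $2\eta$
of $\ket{\psi_{t+1}}$, up to a phase. It remains to bound the gaps, the
transition probabilities, and the cost of a rotation.

{\it Bounding the spectral gap.---}We begin with the terms around one vertex. The
bound below does not depend on the neighboring tensors.

\begin{lemma}\label{lem:star}
Let $e_1,\dots,e_j$ be distinct edges at $v$, and let $S=\sum_{a=1}^jh_{e_a}$.
Then $S^2\ge\gamma_vS$.
\end{lemma}

\begin{proof}
Write $e_a=vu_a$, and let $q_a$ be the orthogonal projector onto
$(A_{u_a}\cW_{e_a})^\perp$. It acts only on the site $u_a$ and on the one spin of
$v$ that belongs to $e_a$. The vertices $u_a$ are distinct, so the $q_a$ act on
different tensor factors and commute. Hence the operators
\begin{equation}
r_a=q_a\prod_{b<a}(\id-q_b)
\end{equation}
are mutually orthogonal projectors with $r_a\le q_a$. Their sum
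$\id-\prod_a(\id-q_a)$ projects onto the span of the ranges of the $q_a$.

Put $B=A_v^{-1}$, so that $\|x\|\le\|Bx\|\le\kappa_v\|x\|$ for all $x$. Every
subspace $\mathcal X$ satisfies $(A_v\mathcal X)^\perp=B\mathcal X^\perp$, which
gives $\ran h_{e_a}=B\ran q_a$. Any $y\in\ran S$ thus has the form $y=Bx$ with
$x=\sum_ar_ax$. It splits as
\begin{equation}
y=\sum_ay_a,\qquad y_a=Br_ax\in\ran h_{e_a}.
\end{equation}
To bound the pieces, let $\omega=e^{2\pi i/j}$ and
$x_l=\sum_a\omega^{al}r_ax$ for $l=0,\dots,j-1$. Then $x_0=x$, and
$\|x_l\|=\|x\|\le\|y\|$ for every $l$. Parseval's identity yields
\begin{align}
\sum_a\|y_a\|^2&=\frac1j\sum_{l=0}^{j-1}\|Bx_l\|^2\nonumber\\
&\le\frac{1+(j-1)\kappa_v^2}{j}\,\|y\|^2\le\frac{\|y\|^2}{\gamma_v},
\end{align}
where the last step uses $j\le k_v$. By the Cauchy--Schwarz inequality,
\begin{align}
\|y\|^4&=\Big|\sum_a\bra yh_{e_a}\ket{y_a}\Big|^2\nonumber\\
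&\le\bra yS\ket y\sum_a\|y_a\|^2
\le\bra yS\ket y\,\frac{\|y\|^2}{\gamma_v}.
\end{align}
So $S\ge\gamma_v$ on its range, which is the claim.
\end{proof}

The constant $\gamma_v$ is optimal in this generality. Take a star with center
$v$, bonds $\ket{00}$, and identity maps on the leaves. Let $\ket a$ denote the
state of site $v$ with a single $1$, on spin $a$. Put
$\ket W=k_v^{-1/2}\sum_a\ket a$ and $B^2=\id+(\kappa_v^2-1)(\id-\ket W\bra W)$.
On the span of the $\ket a$, with all leaves in $\ket0$, the term $h_{e_a}$
projects onto $B\ket a$. There $H=B^2/\bra aB^2\ket a=\gamma_vB^2$, so $\ket W$
has energy exactly $\gamma_v=\Delta_0$.

The next lemma is the star criterion of Refs.~\cite{MHJ23,HJL25}, with a separate
constant for each vertex.

\begin{lemma}\label{lem:knabe}
For $F\subseteq E$, the operator $H_F=\sum_{e\in F}h_e$ satisfies
$H_F^2\ge\Delta_0H_F$.
\end{lemma}

\begin{proof}
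Let $S_v$ be the sum of $h_e$ over the edges $e\in F$ that contain $v$. An edge
has two endpoints, and two distinct edges share at most one. In $\sum_vS_v^2$,
each $h_e^2=h_e$ therefore occurs twice, and each ordered product $h_eh_f$ of
distinct adjacent edges occurs once. It follows that
\begin{equation}
H_F^2=\sum_vS_v^2-H_F+\sum_{\substack{e,f\in F\\ e\cap f=\emptyset}}h_eh_f .
\end{equation}
The last sum consists of products of commuting projectors, so it is positive
semidefinite. Lemma~\ref{lem:star} now gives
\begin{equation}
H_F^2\ge\sum_v\gamma_vS_v-H_F=\sum_{uv\in F}(\gamma_u+\gamma_v-1)h_{uv},
\end{equation}
and the right-hand side is at least $\Delta_0H_F$.
\end{proof}

{\it Bounding the transition probabilities.---}The first part of the next lemma
is Kantorovich's inequality. It sharpens the bound $\kappa^{-2}$ of
Ref.~\cite{STV12}.

\begin{lemma}\label{lem:overlap}
Let $p_t=|\braket{\psi_{t+1}}{\psi_t}|^2$.

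(i) On a sequential schedule, $p_t\ge1/\kappa$.

(ii) Suppose that $H(s,\dots,s)$ has gap at least $\Delta$ for all $s\in[0,1]$.
On the uniform schedule with $m\ge\sqrt{|E|/\Delta}\,\ln\kappa$ steps,
$p_t\ge1/e$.
\end{lemma}

\begin{proof}
(i) Let $A$ be the map applied in step $t$, and take expectations in
$\ket{\psi_t}$. Then $p_t=\langle A\rangle^2/\langle A^2\rangle$. From
$(\id-A)(A-\kappa^{-1}\id)\ge0$ we get
\begin{equation}
(1+\kappa^{-1})\langle A\rangle\ge\langle A^2\rangle+\kappa^{-1}
\ge2\sqrt{\langle A^2\rangle/\kappa}.
\end{equation}
Hence $p_t\ge4\kappa/(1+\kappa)^2\ge1/\kappa$.

(ii) Let $\Lambda=\sum_v\ln A_v$. The state at parameter $s$ is
$\ket{\psi(s)}\propto e^{s\Lambda}\ket\Phi$. The function
$f(s)=\ln\bra\Phi e^{2s\Lambda}\ket\Phi$ satisfies $f''(s)=4\Var_s(\Lambda)$,
where the variance is taken in $\ket{\psi(s)}$. With $s=t/m$ and $\tau=1/m$,
\begin{align}
-\ln p_t&=f(s)+f(s+\tau)-2f(s+\tau/2)\nonumber\\
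&\le\tau^2\max_{s'\in[0,1]}\Var_{s'}(\Lambda).\label{eq:second}
\end{align}
The projector $h_{uv}(s)$ annihilates $\ket{\psi(s)}$ and commutes with $\ln A_w$
for $w\ne u,v$. Therefore
\begin{equation}
h_{uv}(s)\Lambda\ket{\psi(s)}
=h_{uv}(s)(\ln A_u+\ln A_v+\ln\kappa)\ket{\psi(s)},
\end{equation}
and this vector has norm at most $\ln\kappa$. Applying the gap to the vector
$\Lambda\ket{\psi(s)}$ gives
\begin{equation}
\Delta\Var_s(\Lambda)\le\sum_e\|h_e(s)\Lambda\ket{\psi(s)}\|^2\le|E|\ln^2\kappa .
\end{equation}
Inserting this in Eq.~\eqref{eq:second} gives $-\ln p_t\le1$.
\end{proof}

{\it Bounding the run-time.---}We implement the rotations with the detectability
lemma \cite{AALV09,AAV16} and a Chebyshev polynomial, in place of phase
estimation.

\begin{lemma}\label{lem:rot}
Let the parent Hamiltonian of $\ket\psi$ have gap at least $\Delta\in(0,1]$, and
let $\ell=k\Delta^{-1/2}\log(2/\eta)$ with $\eta\in(0,1)$. On inputs whose
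ancillas are in $\ket0$, the rotation $e^{i\varphi\ket\psi\bra\psi}$ can be
implemented to error $\eta$ with $O(\ell|E|)$ gates, in depth
$O(\ell(k+\log|E|))$.
\end{lemma}

\begin{proof}
Give each edge a flag qubit, and let $U_e=(\id-h_e)\otimes\id+h_e\otimes X$. A
greedy edge coloring arranges $U=\prod_eU_e$ into at most $2k$ layers of disjoint
gates. The block of $U$ in which all flags are zero is $K=\prod_e(\id-h_e)$, and
$K\ket\psi=K^\dagger\ket\psi=\ket\psi$.

The detectability lemma \cite{AAV16} concerns a frustration-free sum of
projectors with gap at least $\Delta$, in which each term commutes with all but
at most $g$ others. It states that the product of the complementary projectors,
in any order, has norm at most $(1+\Delta/g^2)^{-1/2}$ on the orthogonal
complement of the ground space. Here we may take $g=2k$. All singular values of
$K$ other than the one belonging to $\ket\psi$ are thus at most
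$\sigma=(1+\Delta/4k^2)^{-1/2}$.

Let $P(x)=T_{\ell'}(x/\sigma)/T_{\ell'}(1/\sigma)$, where $T_{\ell'}$ is a
Chebyshev polynomial of even degree. Then $P(1)=1$ and $|P|\le1$ on $[-1,1]$.
Since $T_{\ell'}(1/\sigma)=\cosh(\ell'\operatorname{arsinh}(\sqrt\Delta/2k))$,
some $\ell'=O(\ell)$ also gives $|P|\le\eta/2$ on $[0,\sigma]$.

For any real even polynomial of degree $\ell'$ bounded by one on $[-1,1]$,
quantum singular value transformation \cite{GSLW19} provides a unitary $Q$ with
$\bra0Q\ket0=P(\sqrt{K^\dagger K})$. It uses $U$ or $U^\dagger$ a total of
$\ell'$ times. It also uses $O(\ell')$ operations on a constant number of extra
qubits, which involve the flags only by testing whether all of them are zero.
Each test takes $O(|E|)$ gates and logarithmic depth.

Let $\Pi$ project all ancillas onto $\ket0$, and put
\begin{equation}
R=Q^\dagger e^{i\varphi\Pi}Q=\id+(e^{i\varphi}-1)Q^\dagger\Pi Q .
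\end{equation}
As $P(1)=1$, the vector $Q\ket\psi\ket0$ lies in the range of $\Pi$, so $R$
multiplies $\ket\psi\ket0$ by $e^{i\varphi}$. For a unit vector
$\ket\chi\perp\ket\psi$ we have $\|\Pi Q\ket\chi\ket0\|\le\eta/2$, so $R$ moves
$\ket\chi\ket0$ by at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cond}]
The condition number of $A_v^{s_v}$ is at most $\kappa_v$, and lowering
$\kappa_v$ cannot lower $\gamma_v$. Lemma~\ref{lem:knabe}, applied to these maps,
proves Theorem~\ref{thm:main}(a).

Now consider a schedule with $m$ steps, gaps at least $\Delta$, and transition
probabilities at least $p$. Run amplitude amplification with
$\eta=\varepsilon/4m$, and implement each of its $n$ rotations to error
$\varepsilon/2mn$. On the ideal input $\ket{\psi_t}\ket0$, step $t$ then has
error at most $\varepsilon/m$. The steps are unitary, so the total error is at
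most $\varepsilon$. By Lemma~\ref{lem:rot}, the number of gates is
\begin{equation}\label{eq:count}
O\Big(\frac{m\,k\,|E|}{\sqrt{p\Delta}}\,\log^2\frac{2m}{p\varepsilon}\Big),
\end{equation}
and the depth is smaller by a factor of order $|E|/(k+\log|E|)$.

For a sequential schedule, $m=|V|$ and $p=1/\kappa$ by Lemma~\ref{lem:overlap}.
This proves Theorem~\ref{thm:cond}. For Theorem~\ref{thm:main}(b), use the
uniform schedule. By part (a) and Lemma~\ref{lem:overlap} we may take
$\Delta=\Delta_0$, $p=1/e$ and $m=1+\lceil\sqrt{|E|/\Delta_0}\,\ln\kappa\rceil$.

For part (c) we localize the steps of a sequential schedule, following the idea
of Ref.~\cite{GMC16}. By part (a), every vertex order has gaps at least
$\Delta_0$. The step that turns on $A_v$ contains
$J=\mathrm{polylog}(|V|/\varepsilon)$ layers of gates $U_e$, where $J$ does not
depend on the order. For edges not containing $v$, the terms of $H_t$ and
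$H_{t+1}$ coincide. Call such an edge \emph{quiet} if $h_e$ annihilates the
current state and its flag is zero. Measure the distance of an edge from $v$ by
its nearer endpoint.

We claim that, on the input $\ket{\psi_t}\ket0$, all edges at distance greater
than $j$ are quiet after $j$ layers. This is true for $j=0$. In layer $j+1$, the
gates on quiet edges act as the identity. The other gates touch only sites within
distance $j+1$ of $v$, so edges at distance greater than $j+1$ stay quiet. The
operations between layers change neither the sites nor the values of the flags.
This proves the claim.

All gates and flags at distance greater than $J$ can therefore be deleted without
changing the output on the ideal input, and the error bound is unaffected. What
remains acts on the ball of radius $J+1$ around $v$ and has polylogarithmic size.
Color the vertices greedily so that any two of the same color are more than
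$2J+2$ apart. This takes at most $C(2J+2)^\nu$ colors. If we order the vertices
by color and give each step its own ancillas, steps of the same color act on
disjoint systems and can run in parallel.
\end{proof}

{\it Bounding the threshold.---}For the converse we encode a classical spin model
in a PEPS, as in Ref.~\cite{VWPC06}. We need the following result of Sly and Sun
\cite{SS14} and of Galanis, \v Stefankovi\v c and Vigoda \cite{GSV16}. For any
fixed $\rho\in(1/2,1)$, it is NP-hard under randomized reductions to approximate
\begin{equation}
Z_G(\rho)=\sum_{z\in\{\pm1\}^V}\ \prod_{uv\in E}(1-\rho z_uz_v)
\end{equation}
on cubic graphs within a constant factor. Up to an explicit prefactor, this is
the partition function of the zero-field Ising antiferromagnet with
$\tanh|\beta|=\rho$. The value $\rho=1/2$ is its uniqueness threshold on the
cubic tree.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
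Label the basis of each spin by $\pm1$, and take the bond state
$(\ket{+,-}+\ket{-,+})/\sqrt2$. For $\lambda\ge1$, let $A_v$ be diagonal, with
entry $\lambda$ when the three spins at $v$ agree and entry $1$ otherwise. Its
condition number is $\lambda$.

Measuring all spins of the PEPS gives a configuration $x$ in which the two spins
of each edge are opposite. Its probability is $\lambda^{2N(x)}/Y(\lambda)$, where
$N(x)$ counts the vertices whose spins agree and $Y(\lambda)$ is the
normalization. Note that $Y(1)=2^{|E|}$.

Set $\rho=(\lambda^2-1)/(\lambda^2+3)$. The weight of a vertex with spins
$x_1,x_2,x_3$ is $\lambda^2$ or $1$. In both cases it equals
\begin{align}
&\frac{1+\rho(x_1x_2+x_2x_3+x_1x_3)}{1-\rho}\nonumber\\
&\qquad=\frac1{2(1-\rho)}\sum_{z=\pm1}\prod_{a=1}^3(1+\sqrt\rho\,zx_a),
\end{align}
which is the star--triangle relation. Summing over the spins of an edge $uv$
gives
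\begin{equation}
\sum_{x=\pm1}(1+\sqrt\rho\,z_ux)(1-\sqrt\rho\,z_vx)=2(1-\rho z_uz_v).
\end{equation}
Consequently $Y(\lambda)=2^{|E|}[2(1-\rho)]^{-|V|}Z_G(\rho)$. Moreover,
$\rho>1/2$ exactly when $\lambda^2>5$.

Fix a rational $\lambda\in(\sqrt5,\kappa_*]$, and let
$\lambda_j=1+(\lambda-1)j/|V|$ for $j=0,\dots,|V|$. The ratio
$Y(\lambda_{j+1})/Y(\lambda_j)$ is the mean of
$(\lambda_{j+1}/\lambda_j)^{2N(x)}$ in the PEPS with parameter $\lambda_j$. This
random variable lies in the fixed interval $[1,e^{2(\lambda-1)}]$. Use the assumed
algorithm with $\varepsilon$ a small multiple of $1/|V|$. By Hoeffding's
inequality, polynomially many runs estimate all $|V|$ ratios to relative error
$1/(10|V|)$ with high probability. Their product determines $Y(\lambda)$, and
hence $Z_G(\rho)$, within a factor of two in quantum polynomial time. Thus
$\mathrm{NP}\subseteq\mathrm{BQP}$.
\end{proof}

{\it Conclusion.---}A degree-independent bound on the condition number is enough
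to make a PEPS gapped and efficiently preparable, and the best such bound lies
between $\sqrt2$ and $\sqrt5$ unless $\mathrm{NP}\subseteq\mathrm{BQP}$. The gap
estimate also applies outside state preparation. For example, the classical
algorithm for local observables in Refs.~\cite{SBE17,HWM25} needs only a uniform
gap for the PEPS obtained by replacing some tensors with identities. By
Theorem~\ref{thm:main}(a), it works on the square lattice for every fixed
$\kappa<\sqrt{7/3}$.

We have not determined the exact threshold. On expander graphs our circuits have
polynomial depth, so the protocol of Ref.~\cite{BSCT26} remains faster in its
narrower range $\kappa\le1+O(1/k)$. Whether logarithmic depth is possible on such
graphs for all $\kappa<\sqrt2$ is open. Our results also do not decide whether a
gap of the final parent Hamiltonian alone suffices for efficient preparation
\cite{VWPC06}.

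\end{document}
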